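\documentclass[a4paper,11pt,DIV=11,abstract=on]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\SO{{\mathrm{SO}}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Sph{{\mathbb S^2}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Conformal Wavelet Frames on the Sphere:\\
A Short Proof of the Admissibility Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{D20}, Dahlke et al.\ characterize, within a class given by three size conditions, the functions whose rotations and conformal dilations form a continuous frame on the sphere. We give a short proof of their theorem. A single substitution in the integral over the scales yields the necessity of the cancellation condition, the upper frame bound, and the limit of the eigenvalues of the frame operator. No asymptotic expansions and no Bessel functions are involved. The three size conditions can be replaced by one weaker condition, and a limit formula conjectured in \cite{D20} follows.
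\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------
The sphere has no linear dilations, and each theory of spherical wavelets has to choose a substitute for them. One may rescale the coefficients of an expansion in spherical harmonics \cite{FGS98,MNPW00}, or start from approximate identities \cite{IN15}. Antoine and Vandergheynst \cite{AV99,AV98} use the conformal dilations contained in the Lorentz group. Their construction was put in a more general setting in \cite{Meaney}, discretized in \cite{BVAJM05}, and compared with wavelets in the plane in \cite{WJV05}.

The frame operator of this construction acts on the spherical harmonics of degree $\ell$ as multiplication by a number $8\pi^2G_\ell$. The difficulty is to bound these numbers from above and below, uniformly in $\ell$. An argument was outlined in \cite{AV99}. The only detailed treatment known to us is that of Dahlke, De Mari, De Vito, Hansen, Hasannasab, Quellmalz, Steidl and Teschke \cite{D20}. Their upper bound rests on a second order expansion at small scales and on estimates for difference quotients of Legendre polynomials. Their lower bound needs a separate analysis, with Hilb's asymptotic formula and Parseval's theorem for the Hankel transform.

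We replace both analyses by one observation. In stereographic coordinates, $G_\ell$ is a quadratic form in the wavelet, and its kernel is an integral over the scales. The weight in this integral is, up to an elementary remainder, the logarithmic derivative of the argument of the Legendre polynomial. After the obvious substitution, the kernel splits into a constant, which the cancellation condition removes, and a part with a logarithmic majorant independent of $\ell$. Dominated convergence does the rest. The other ingredients are known. We prove them for completeness and name their sources as we go along.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the theorem. In Section~\ref{sec:general} we reduce it to bounds for $G_\ell$, and in Section~\ref{sec:stereo} we pass to the plane. Section~\ref{sec:upper} contains the substitution and the upper frame bound. The lower frame bound is the subject of Section~\ref{sec:lower}.

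%----------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------------------------------------
\subsection{Rotations and conformal dilations}
We keep the notation of \cite{D20}. A point $\omega=(\theta,\varphi)\in\Sph$ has colatitude $\theta$ and longitude $\varphi$, and $L_2(\Sph)$ is formed with $d\Sigma=\sin\theta\,d\theta\,d\varphi$. For $\gamma\in\SO(3)$ and $a>0$, define unitary operators by
\[
\lambda(\gamma)f(\omega):=f(\gamma^{-1}\omega),\qquad
D_af(\theta,\varphi):=\frac{2a\,f(\theta_{1/a},\varphi)}{(a^2-1)\cos\theta+a^2+1},
\]
where $\tan(\theta_a/2)=a\tan(\theta/2)$. The parameter space $X=\SO(3)\times(0,\infty)$ carries the measure $d\nu=a^{-3}\,d\mu(\gamma)\,da$, with $\mu$ the Haar measure of total mass $8\pi^2$. The wavelets generated by $\eta\in L_2(\Sph)$ are
\[
U(\sigma(x))\eta=\lambda(\gamma)\eta_a,\qquad \eta_a:=D_a\eta,\qquad x=(\gamma,a)\in X.
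\]
Here $U$ is a representation of the Lorentz group and $\sigma$ is a section, see \cite{AV99}, but only the displayed formulas will be used.

\subsection{Spherical harmonics}
We need the following textbook facts \cite{FGS98,Folland}. The space $L_2(\Sph)$ is the orthogonal sum of the spaces $\mathcal Y_\ell$ of spherical harmonics of degree $\ell\in\N_0$. They have dimension $2\ell+1$ and carry pairwise inequivalent irreducible subrepresentations of $\lambda$. If $P_\ell$ denotes the Legendre polynomial, then $P_\ell(\cos\theta)\in\mathcal Y_\ell$, and the orthogonal projection onto $\mathcal Y_\ell$ is
\begin{equation}\label{eq:proj}
\Pi_\ell f(\omega)=\frac{2\ell+1}{4\pi}\int_\Sph P_\ell(\omega\cdot\omega')f(\omega')\,d\Sigma(\omega').
\end{equation}
Put $p_\ell(t):=P_\ell(1-2t)$. Laplace's integral
$P_\ell(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos u)^\ell\,du$,
see \cite[Section~4.8]{Sz}, shows at once that
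\begin{equation}\label{eq:p}
p_\ell(0)=1,\qquad |p_\ell|\le1\ \text{ on }[0,1],\qquad
\lim_{\ell\to\infty}p_\ell(t)=0\ \text{ for }0<t<1.
\end{equation}
We use no other estimate for these polynomials.

%----------------------------------------------------------------------
\section{Main result}\label{sec:main}
%----------------------------------------------------------------------
For $\eta\in L_2(\Sph)$, let $\widetilde\eta(\theta):=\frac1{2\pi}\int_0^{2\pi}\eta(\theta,\varphi)\,d\varphi$. As usual, functions that agree almost everywhere are identified.

\begin{thm}[Main Result]\label{thm:main}
Let $\eta\in L_2(\Sph)$ satisfy
\begin{equation}\label{eq:hyp}
\int_\Sph|\eta(\omega)|\,\frac{1+\log\bigl(1+\tan^2(\tfrac\theta2)\bigr)}{1+\cos\theta}\,d\Sigma(\omega)<\infty.
\end{equation}
\begin{itemize}
\item[i)] A constant $B>0$ with
\begin{equation}\label{eq:bessel}
\int_X\bigl|\langle\phi,U(\sigma(x))\eta\rangle\bigr|^2\,d\nu(x)\le B\|\phi\|^2
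\qquad\text{for all }\phi\in L_2(\Sph)
\end{equation}
exists if and only if
\begin{equation}\label{eq:cancel}
\int_\Sph\frac{\eta(\omega)}{1+\cos\theta}\,d\Sigma(\omega)=0.
\end{equation}
\item[ii)] Suppose that \eqref{eq:cancel} holds. Then
\[
\langle A_\eta\phi,\phi'\rangle:=\int_X\langle\phi,U(\sigma(x))\eta\rangle\,\langle U(\sigma(x))\eta,\phi'\rangle\,d\nu(x)
\]
defines a bounded operator $A_\eta$ on $L_2(\Sph)$. It has a bounded inverse if and only if $\widetilde\eta\ne0$.
\end{itemize}
\end{thm}

\begin{rem}[Relation to {\cite[Theorem 3.1]{D20}}]
The theorem in \cite{D20} has the same conclusions, and its hypotheses are
\[
\int_\Sph\frac{|\eta|\,d\Sigma}{1+\cos\theta}<\infty,\qquad
\int_\Sph\frac{|\eta|\tan^2(\frac\theta2)\,d\Sigma}{1+\cos\theta}<\infty,\qquad
\esssup_{\Sph}\frac{|\eta|\bigl(1+\tan^2(\frac\theta2)\bigr)}{1-\cos\theta}<\infty.
\]
As $\log(1+t)\le t$, the first two imply \eqref{eq:hyp}, so that theorem is contained in ours. The third one, which forces a continuous $\eta$ to vanish at the north pole, is not needed.
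\end{rem}

%----------------------------------------------------------------------
\section{Reduction to a sequence of numbers}\label{sec:general}
%----------------------------------------------------------------------
The first step is taken from \cite[Theorem 3.3]{AV99} and \cite[Theorem 4.1]{D20}. Set
\[
G_\ell:=\frac1{2\ell+1}\int_0^\infty\|\Pi_\ell\eta_a\|^2\,\frac{da}{a^3}\in[0,\infty],\qquad\ell\in\N_0.
\]

\begin{prop}\label{prop:reduction}
Let $\eta\in L_2(\Sph)$. Then \eqref{eq:bessel} holds for some $B$ if and only if $\sup_\ell G_\ell<\infty$. In that case $A_\eta=8\pi^2\sum_\ell G_\ell\Pi_\ell$ is bounded, and it has a bounded inverse if and only if $\inf_\ell G_\ell>0$.
\end{prop}

\begin{proof}
For fixed $a$, the series
$\langle\phi,\lambda(\gamma)\eta_a\rangle=\sum_\ell\langle\Pi_\ell\phi,\lambda(\gamma)\Pi_\ell\eta_a\rangle$
converges uniformly in $\gamma$ by the Cauchy--Schwarz inequality. By Schur's orthogonality relations, its terms are pairwise orthogonal in $L_2(\SO(3),\mu)$ and have the squared norms $\frac{8\pi^2}{2\ell+1}\|\Pi_\ell\phi\|^2\|\Pi_\ell\eta_a\|^2$. Integrating over $a$ and using Tonelli's theorem, we get
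\[
\int_X\bigl|\langle\phi,U(\sigma(x))\eta\rangle\bigr|^2\,d\nu(x)=8\pi^2\sum_{\ell=0}^\infty G_\ell\,\|\Pi_\ell\phi\|^2
\]
for all $\phi\in L_2(\Sph)$, with the convention $\infty\cdot0=0$. The assertions follow by testing with $\phi\in\mathcal Y_\ell$ and by polarization.
\end{proof}

%----------------------------------------------------------------------
\section{Stereographic projection and a logarithmic moment}\label{sec:stereo}
%----------------------------------------------------------------------
As in \cite{AV99,WJV05,D20}, we move the wavelet to the plane. Let $\omega(z)$ be the point $(\theta,\varphi)$ with $z=\tan(\frac\theta2)e^{i\varphi}\in\C$, and let $dz$ be the Lebesgue measure on $\C=\R^2$. The standard formulas for this chart are
\begin{equation}\label{eq:chart}
1+\cos\theta=\frac2{1+|z|^2},\quad
d\Sigma=\frac{4\,dz}{(1+|z|^2)^2},\quad
\frac{1-\omega(z)\cdot\omega(\zeta)}2=\frac{|z-\zeta|^2}{(1+|z|^2)(1+|\zeta|^2)}.
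\end{equation}
Hence
\[
\psi(z):=\frac{2\,\eta(\omega(z))}{1+|z|^2}
\]
belongs to $L_2(\C)$ and has the same norm as $\eta$. Since $(1+\cos\theta)^{-1}\eta\,d\Sigma=\psi\,dz$, conditions \eqref{eq:hyp} and \eqref{eq:cancel} read
\begin{equation}\label{eq:planar}
\int_\C|\psi(z)|\bigl(1+\log(1+|z|^2)\bigr)\,dz<\infty
\qquad\text{and}\qquad\int_\C\psi(z)\,dz=0,
\end{equation}
respectively. The definition of $D_a$ becomes
$\eta_a(\omega(z))=\frac{a(1+|z|^2)}{a^2+|z|^2}\,\eta(\omega(z/a))=\frac{1+|z|^2}{2a}\,\psi(z/a)$.
Replacing $z$ by $az$, we thus find for every bounded measurable $F$ that
\begin{equation}\label{eq:transfer}
\int_\Sph F\,\eta_a\,d\Sigma=2a\int_\C\frac{F(\omega(az))}{1+a^2|z|^2}\,\psi(z)\,dz.
\end{equation}

For $z\ne\zeta$ and $s>0$ we write, suppressing the dependence on $z$ and $\zeta$,
\[
w(s):=\frac1{(1+s|z|^2)(1+s|\zeta|^2)},\qquad y(s):=s\,|z-\zeta|^2\,w(s).
\]
By \eqref{eq:chart}, we have $\omega(az)\cdot\omega(a\zeta)=1-2y(a^2)$. In particular, $0<y(s)\le1$. Inserting \eqref{eq:proj} into $\|\Pi_\ell\eta_a\|^2=\langle\Pi_\ell\eta_a,\eta_a\rangle$ and applying \eqref{eq:transfer} in both variables gives
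\begin{equation}\label{eq:form}
\frac{\|\Pi_\ell\eta_a\|^2}{2\ell+1}=\frac{a^2}\pi\iint p_\ell(y(a^2))\,w(a^2)\,\psi(z)\overline{\psi(\zeta)}\,dz\,d\zeta.
\end{equation}
Double integrals always extend over $\C\times\C$. Formula \eqref{eq:form} is the planar version of the starting point of \cite[Section 5]{D20}. Our only majorant will be
\[
M(z,\zeta):=\bigl|\log|z-\zeta|^2\bigr|+\log(1+|z|^2)+\log(1+|\zeta|^2).
\]

\begin{lemma}\label{lem:M}
If $\eta\in L_2(\Sph)$ satisfies \eqref{eq:hyp}, then $m:=\iint M(z,\zeta)|\psi(z)\psi(\zeta)|\,dz\,d\zeta<\infty$.
\end{lemma}

\begin{proof}
Let $k(z):=\max\{0,-\log|z|^2\}$, so that $k\in L_2(\C)$. From $|z-\zeta|^2\le(1+|z|^2)(1+|\zeta|^2)$ we get
\[
M(z,\zeta)\le k(z-\zeta)+2\log(1+|z|^2)+2\log(1+|\zeta|^2).
\]
The first term contributes at most $\|k\|_{L_2}\|\psi\|_{L_2}\|\psi\|_{L_1}$. The other two contribute a finite amount by \eqref{eq:planar}.
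\end{proof}

%----------------------------------------------------------------------
\section{Upper frame bound}\label{sec:upper}
%----------------------------------------------------------------------
We integrate the kernel in \eqref{eq:form} over $s=a^2\in[\varepsilon,1]$ and subtract a quantity that does not depend on $z$ and $\zeta$. That is, for $0<\varepsilon<1$ and $z\neq\zeta$ we consider
\[
K_{\ell,\varepsilon}(z,\zeta):=\int_\varepsilon^1p_\ell(y(s))\,w(s)\,\frac{ds}s-\int_\varepsilon^1p_\ell(s)\,\frac{ds}s.
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
We have $|K_{\ell,\varepsilon}|\le3M$ for all $\ell$ and $\varepsilon$. Moreover, for $z\ne\zeta$ the limit $K_\ell(z,\zeta):=\lim_{\varepsilon\downarrow0}K_{\ell,\varepsilon}(z,\zeta)$ exists, and
\[
\lim_{\ell\to\infty}K_\ell(z,\zeta)=-\log|z-\zeta|^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the substitution.} Logarithmic differentiation gives
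\[
\frac{y'(s)}{y(s)}=\frac1s-\frac{|z|^2}{1+s|z|^2}-\frac{|\zeta|^2}{1+s|\zeta|^2}
=\frac{w(s)}s-v(s),\qquad v(s):=s|z\zeta|^2w(s).
\]
We insert $w/s=y'/y+v$ into the definition of $K_{\ell,\varepsilon}$. By the chain rule, which does not require $y$ to be monotone, the term with $y'/y$ equals $\int_{y(\varepsilon)}^{y(1)}p_\ell(t)\,\frac{dt}t$. Therefore, with oriented integrals,
\begin{equation}\label{eq:key}
K_{\ell,\varepsilon}(z,\zeta)=\int_{y(\varepsilon)}^{\varepsilon}p_\ell(t)\,\frac{dt}t-\int_{y(1)}^1p_\ell(t)\,\frac{dt}t+\int_\varepsilon^1p_\ell(y(s))\,v(s)\,ds.
\end{equation}

\textbf{Step 2: the bound.} Recall that $|p_\ell|\le1$ on $[0,1]$. For $0<s\le1$ we have
\[
\Bigl|\log\frac{y(s)}s\Bigr|=\bigl|\log|z-\zeta|^2+\log w(s)\bigr|\le M(z,\zeta).
\]
Taking $s=\varepsilon$ and $s=1$, we see that each of the first two integrals in \eqref{eq:key} has modulus at most $M$. So does the third, because
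\[
\int_0^1v(s)\,ds\le\int_0^1\frac{|z|^2\,ds}{1+s|z|^2}=\log(1+|z|^2).
\]

\textbf{Step 3: the limits.} The first integral in \eqref{eq:key} equals $\int_{|z-\zeta|^2w(\varepsilon)}^1p_\ell(\varepsilon t)\,\frac{dt}t$. As $\varepsilon\downarrow0$, it tends to $-\log|z-\zeta|^2$, since $w(\varepsilon)\to1$ and $p_\ell(0)=1$. Hence
\[
K_\ell(z,\zeta)=-\log|z-\zeta|^2-\int_{y(1)}^1p_\ell(t)\,\frac{dt}t+\int_0^1p_\ell(y(s))\,v(s)\,ds.
\]
The equation $y(s)=1$ amounts to a nontrivial polynomial equation in $s$, so $0<y(s)<1$ for almost all $s$. By \eqref{eq:p} and dominated convergence, both integrals tend to zero as $\ell\to\infty$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $\eta\in L_2(\Sph)$ satisfy \eqref{eq:hyp}. If \eqref{eq:cancel} fails, then $G_0=\infty$. If \eqref{eq:cancel} holds, then
\begin{equation}\label{eq:G}
G_\ell=\frac1{2\pi}\iint K_\ell(z,\zeta)\,\psi(z)\overline{\psi(\zeta)}\,dz\,d\zeta+R_\ell,
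\qquad0\le R_\ell\le\frac{\|\eta\|^2}{4\ell+2}.
\end{equation}
In particular, $G_\ell\le\frac{3m}{2\pi}+\frac12\|\eta\|^2$ for all $\ell\in\N_0$.
\end{thm}

\begin{proof}
Let $R_\ell$ be the contribution of the scales $a\ge1$ to $G_\ell$. It obeys the stated bounds because $\|\Pi_\ell\eta_a\|\le\|\eta\|$. For the other scales we use \eqref{eq:form} and put $s=a^2$. Fubini's theorem applies, since $|p_\ell(y)w|\le1$ and $\psi\in L_1(\C)$, and yields
\[
\frac{2\pi}{2\ell+1}\int_{\sqrt\varepsilon}^1\|\Pi_\ell\eta_a\|^2\,\frac{da}{a^3}
=\Bigl|\int_\C\psi\,dz\Bigr|^2\int_\varepsilon^1p_\ell(s)\,\frac{ds}s
+\iint K_{\ell,\varepsilon}(z,\zeta)\,\psi(z)\overline{\psi(\zeta)}\,dz\,d\zeta.
\]
By Lemmas \ref{lem:M} and \ref{lem:key}, the last integral has modulus at most $3m$, and we may let $\varepsilon\downarrow0$ in it by dominated convergence. If $\int\psi\,dz\ne0$ and $\ell=0$, the first term on the right is a positive multiple of $\log(1/\varepsilon)$, so $G_0=\infty$. If $\int\psi\,dz=0$, this term vanishes for every $\ell$, and \eqref{eq:G} follows.
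\end{proof}

\begin{rem}[Relation to {\cite[Section 5]{D20}}]
Theorem \ref{thm:upper} takes the place of Proposition 5.1, Lemma 5.2, Proposition 5.3 and Theorem 5.4 in \cite{D20}. In the proof of the last of these, $(1-\cos\theta_a)^{-1}$ is estimated from above by $(1-\cos\theta)^{-1}$ for $a<1$, whereas $\theta_a\le\theta$ gives the opposite inequality. The argument above does not depend on that step.
\end{rem}

%----------------------------------------------------------------------
\section{Lower frame bound}\label{sec:lower}
%----------------------------------------------------------------------
A sequence of positive numbers with a positive limit has a positive infimum. The limit can be read off from \eqref{eq:G}. We write $\widehat\psi(\xi):=\int_{\R^2}\psi(z)e^{-i\xi\cdot z}\,dz$.

\begin{thm}\label{thm:limit}
Let $\eta\in L_2(\Sph)$ satisfy \eqref{eq:hyp} and \eqref{eq:cancel}. Then
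\begin{equation}\label{eq:limit}
\lim_{\ell\to\infty}G_\ell=-\frac1{2\pi}\iint\log|z-\zeta|^2\;\psi(z)\overline{\psi(\zeta)}\,dz\,d\zeta
=\frac1{2\pi^2}\int_{\R^2}\frac{|\widehat\psi(\xi)|^2}{|\xi|^2}\,d\xi.
\end{equation}
In particular, the limit is positive if $\eta\ne0$.
\end{thm}

\begin{proof}
The first equality follows from \eqref{eq:G} and Lemmas \ref{lem:M} and \ref{lem:key} by dominated convergence. The second expresses the classical positivity of the logarithmic energy of a neutral charge, cf.\ \cite[Chapter I]{ST97}. To prove it, we use Frullani's integral
\[
-\log|z-\zeta|^2=\int_0^\infty\bigl(e^{-s|z-\zeta|^2}-e^{-s}\bigr)\,\frac{ds}s.
\]
Its integrand does not change sign as $s$ varies, so Lemma \ref{lem:M} allows us to interchange the integrations. The term $e^{-s}$ then drops out, because $\int\psi\,dz=0$. Writing $e^{-s|z|^2}=\frac1{4\pi s}\int_{\R^2}e^{-|\xi|^2/(4s)}e^{-i\xi\cdot z}\,d\xi$, we arrive at
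\[
-\iint\log|z-\zeta|^2\;\psi(z)\overline{\psi(\zeta)}\,dz\,d\zeta
=\int_0^\infty\!\!\int_{\R^2}e^{-|\xi|^2/(4s)}|\widehat\psi(\xi)|^2\,d\xi\,\frac{ds}{4\pi s^2}
=\frac1\pi\int_{\R^2}\frac{|\widehat\psi(\xi)|^2}{|\xi|^2}\,d\xi.\qedhere
\]
\end{proof}

For the individual terms we follow the argument in the appendix of \cite{D20}.

\begin{prop}\label{prop:positive}
Let $\eta\in L_2(\Sph)$. If $\widetilde\eta=0$, then $G_0=0$. If $\widetilde\eta\ne0$, then $G_\ell>0$ for all $\ell\in\N_0$.
\end{prop}

\begin{proof}
Apply \eqref{eq:transfer} with $F=P_\ell(\cos\theta)$, $a=e^b$ and $z=e^{t+i\varphi}$. This gives
\begin{equation}\label{eq:conv}
\int_\Sph P_\ell(\cos\theta)\,\eta_{e^b}\,d\Sigma=2\pi\int_\R h(b+t)\,g(t)\,dt,
\end{equation}
where
\[
h(t):=\frac{P_\ell(-\tanh t)}{\cosh t},\qquad g(t):=\frac{\widetilde\eta(2\arctan e^t)}{\cosh t}.
\]
Note that $\int_\R|g|^2\,dt=\int_0^\pi|\widetilde\eta|^2\sin\theta\,d\theta<\infty$. If $\widetilde\eta=0$, then \eqref{eq:conv} with $\ell=0$ shows that $\Pi_0\eta_a=0$ for all $a$, so $G_0=0$.

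Now suppose that $G_\ell=0$ for some $\ell$. Then \eqref{eq:conv} vanishes for almost all $b$. Taking Fourier transforms on $\R$, we obtain $\widehat h(\tau)\,\widehat g(-\tau)=0$ almost everywhere. Since $h\ne0$ and $|h(t)|\le2e^{-|t|}$, the function $\widehat h$ is holomorphic in the strip $|\operatorname{Im}\tau|<1$ and has only isolated zeros. Thus $g=0$, that is, $\widetilde\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:reduction} and Theorem \ref{thm:upper} give i) and the boundedness of $A_\eta$. Assume \eqref{eq:cancel}. If $\widetilde\eta=0$, then $G_0=0$ by Proposition \ref{prop:positive}, so $A_\eta$ annihilates the constants. If $\widetilde\eta\ne0$, then every $G_\ell$ is positive by the same proposition, and $\lim_\ell G_\ell>0$ by Theorem \ref{thm:limit}. Hence $\inf_\ell G_\ell>0$, and $A_\eta$ has a bounded inverse by Proposition \ref{prop:reduction}.
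\end{proof}

We close with two remarks, which are not part of the proof.

\begin{rem}[Relation to {\cite[Theorem 7.3 and Remark 7.4]{D20}}]
Let $\eta$ satisfy \eqref{eq:hyp} and \eqref{eq:cancel}. Then so does $\widetilde\eta$, viewed as an axisymmetric function on $\Sph$. With $Y_\ell^0:=\sqrt{(2\ell+1)/(4\pi)}\,P_\ell(\cos\theta)$, we have $\|\Pi_\ell D_a\widetilde\eta\|=|\langle Y_\ell^0,\eta_a\rangle|$. Applying \eqref{eq:limit} to $\widetilde\eta$ and writing the Fourier transform in polar coordinates with $|\xi|=2c$, we obtain
\[
\lim_{\ell\to\infty}\frac1{2\ell+1}\int_0^\infty|\langle Y_\ell^0,\eta_a\rangle|^2\,\frac{da}{a^3}
=4\pi\int_0^\infty\Bigl|\int_0^\pi\tan\tfrac\theta2\;J_0\bigl(2c\tan\tfrac\theta2\bigr)\,\widetilde\eta(\theta)\,d\theta\Bigr|^2\,\frac{dc}c,
\]
where $J_0$ is the Bessel function of order zero. In \cite{D20}, the right-hand side is shown to be a lower bound for the limit inferior, and the equality is conjectured.
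\end{rem}

\begin{rem}[Relation to wavelets in the plane]
The last integral in \eqref{eq:limit} is the admissibility constant $C_\psi$ of the planar wavelet $\psi$. Thus $A_\eta-4C_\psi\,\mathrm{Id}$ is compact under the assumptions of Theorem \ref{thm:limit}. A correspondence principle between planar and spherical wavelets is stated in \cite{WJV05} in terms of the condition $0<G_\ell<\infty$ for each $\ell$, which involves no uniformity in $\ell$. Logarithmic moments and logarithmic integrals are also familiar from Calder\'on's reproducing formula in Euclidean space, see, e.g., \cite{Rubin}.
\end{rem}

\end{document}
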